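\documentclass[10pt,letterpaper]{article}

\usepackage[textwidth=32pc,textheight=51pc]{geometry}
\usepackage{times}
\usepackage{mathtools}
\usepackage{amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Zp}{\mathbb{Z}_{>0}}
\newcommand{\G}{\mathcal{G}}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Conservative abelian logic gates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An abelian processor is an automaton that is insensitive to the order in which its input letters arrive. It is conservative if, in the long run, it emits as many letters as it receives. Holroyd, Levine, and Winkler asked for a minimal set of conservative gates from which every finite conservative abelian processor can be built. We show that two fixed gates and one infinite family of two-input gates suffice, and that none of the three can be left out. We also characterize all sets of gates that suffice, and we deduce that none of them is finite or minimal under inclusion. The construction uses a feedback loop that resembles an identity from Przybocki's completeness proof for floor division and lets a network read a wire while consuming almost none of its letters.
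\end{abstract}

\medskip
\noindent\textbf{Keywords:} abelian network, conservative logic, floor division

\section{Introduction} \label{sec-intro}

Every Boolean function can be built from the gates
\[
    x \wedge y, \qquad x \vee y, \qquad \neg x.
\]
This familiar statement takes for granted that a value can be copied when it is needed twice and thrown away when it is not needed at all. What happens if the wires carry physical objects, which can be neither copied nor destroyed?

We study this question for \emph{abelian networks}~\cite{bond-levine}, a model that includes sandpiles and rotor-routers. A wire carries indistinguishable letters, and its value is the number of letters that cross it. Each node is a finite automaton, called a \emph{processor}, whose output depends only on how many letters arrive on each incoming wire. Holroyd, Levine, and Winkler~\cite{hlw} proved that every processor can be built from five simple kinds of gate. One of these duplicates every letter it receives, and another performs floor division by discarding letters.

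A processor is \emph{conservative} if the number of letters it has emitted always stays within a constant of the number it has received. Such a processor merely routes letters, keeping a bounded stock of them inside. Call a set of conservative gates \emph{universal} if every conservative processor is computed by some network of these gates. The network may have feedback, provided that it halts, but it may not have wires that discard letters. Among the open problems that close \cite{hlw} is that of finding a minimal universal set. Our first result is a solution.

\begin{theorem} \label{thm-gates}
    The following conservative gates form a universal set:
    \begin{align*}
        \tag{G1} (x,y) &\mapsto x+y \\
        \tag{G2} x &\mapsto (x, \min(x,1)) \\
        \tag{G3} (x,y) &\mapsto \left(\floor*{\frac{x+y}{d}}, \floor*{\frac{(d-1)x}{d}}, \floor*{\frac{(d-1)y}{d}}\right) \quad \text{for all} \ d \ge 2.
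    \end{align*}
    The set is no longer universal if we omit G1, or G2, or all but finitely many of the gates G3.
\end{theorem}

We call these gates the \emph{adder}, the \emph{tap}, and the \emph{$d$-mixers}. Like the list in \cite{hlw}, ours is minimal in the sense that no kind of gate can be omitted. One might hope for a finite list, or at least one from which no individual gate can be removed. Neither exists. To prove this, we attach to each conservative gate a finite number called its \emph{leverage} (Definition~\ref{def-leverage}), and we determine all universal sets. The \emph{halver} is the gate $x \mapsto (\floor{x/2},\floor{x/2})$.

\begin{theorem} \label{thm-criterion}
    A set of conservative gates is universal if and only if it emulates the adder, the tap, and the halver, and the leverages of its members are unbounded. Consequently, every universal set is infinite and has a proper subset that is universal.
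\end{theorem}

Our construction has a parallel in Przybocki's recent axiomatization of floor division~\cite{przybocki}. The derivation of his key identity exploits the fact that copies of a quotient can be added to its own numerator at the price of a larger denominator:
\begin{equation} \label{eq-absorb}
    \floor*{\frac{x + n \floor*{x/d}}{d+n}} = \floor*{\frac{x}{d}}.
\end{equation}
We read \eqref{eq-absorb} as a statement about a fixed point. A feedback loop settles at its least fixed point, so the form we need has ceilings: for $x,v,n \in \N$ and $d \in \Zp$,
\begin{equation} \label{eq-feedback}
    v \ge \ceil*{\frac{x + nv}{d+n}} \iff v \ge \ceil*{\frac{x}{d}}.
\end{equation}
Both sides say that $dv \ge x$. For example, the loop
\begin{equation} \label{eq-example}
    s = w + \ceil*{\frac{x + (m-1)s}{m}}
\end{equation}
settles at $s = x + mw$. Its value responds to every letter of $x$, although only one in $m$ of those letters has to enter the loop. Roughly speaking, leverage measures how far a gate lets us push this ratio. We show that it cannot be increased by forming networks (Proposition~\ref{prop-lower}). If it is unbounded, then any computation can be done with an arbitrarily small fraction of the input letters (Proposition~\ref{prop-cheap}), because discarded letters can be recycled as the raw material for copies (Proposition~\ref{prop-recycle}).

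Feedback is essential. In Appendix~\ref{sec-acyclic}, we show that acyclic networks would need gates with arbitrarily many inputs.

\subsection{Related work}

The closest work is that of Holroyd, Levine, and Winkler~\cite{hlw}, whose main theorem we use (Theorem~\ref{thm-hlw}). They also showed that feedback reduces their list of gates to a finite one~\cite[Proposition~1.4]{hlw}. Our Proposition~\ref{prop-divider} is a conservative version of that reduction, while Theorem~\ref{thm-criterion} shows that its conclusion fails under conservation. We know of no earlier progress on their problem about conservative gates.

Equation~\eqref{eq-absorb} is a special case of the elimination lemma in \cite[Section~3.2]{przybocki}. There it serves to remove nested occurrences of a variable from a term. We go in the opposite direction and introduce such occurrences on purpose. Both \cite{hlw} and \cite{przybocki} rely on Hermite's identity~\cite{hermite},
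\begin{equation} \label{eq-hermite}
    x = \sum_{i=0}^{m-1} \floor*{\frac{x+i}{m}}.
\end{equation}
We use it to take the maximum of numbers that are known to be close together. The idea that a processor can act as a minimum or maximum on such inputs comes from \cite{hlw}.

Conservative Boolean circuits were introduced by Fredkin and Toffoli~\cite{fredkin-toffoli}, who recycle garbage by running a computation backward. That method is not available for our gates, which are monotone and irreversible. Boykett, Kari, and Salo~\cite{bks} showed that conservative reversible gates over a finite alphabet are not finitely generated when auxiliary bits are forbidden. Their obstruction is the parity of permutations and is unrelated to ours.

\section{Preliminaries} \label{sec-prelim}

This section fixes the model and states the results that we take from \cite{bond-levine,hlw}.

\subsection{Notation}

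We write $\N = \{0,1,2,\dots\}$, $\Zp = \N \setminus \{0\}$, and $x^+ = \max(x,0)$. Vectors are compared coordinatewise, and \emph{increasing} means weakly increasing. The $i$th unit vector is $\vec{e}_i$, and $\vec{1}$ is the all-ones vector. A \emph{form} is a linear form with nonnegative rational coefficients. A variable \emph{occurs} in a form if its coefficient is positive.

\subsection{Processors}

\begin{definition}
    Let $k,\ell \in \Zp$. A \emph{processor} is an increasing function $F : \N^k \to \N^\ell$ with $F(\vec{0}) = \vec{0}$ for which there are a linear map $\bar{F}$ and a number $P \in \Zp$ such that
    \[
        F(\vec{x} + P\vec{e}_i) = F(\vec{x}) + P\bar{F}(\vec{e}_i) \qquad \text{whenever} \ x_i \ge P.
    \]
    We call $\bar{F}$ the \emph{linear part} of $F$ and $P$ a \emph{period}. The processor is \emph{conservative} if $\sum_j \bar{F}_j(\vec{x}) = \sum_i x_i$.
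\end{definition}

By \cite[Theorem~2.4]{hlw}, these are exactly the functions computed by finite abelian processors, so we will not need to mention automata again. A \emph{gate} is a processor that we regard as a building block. Every positive multiple of a period is a period, and the definition has two further immediate consequences:
\begin{enumerate}[label=(P\arabic*), itemsep=0pt]
    \item Each $\bar{F}_j$ is a form, and $F - \bar{F}$ is bounded.
    \item If $x_i$ does not occur in $\bar{F}_j$, then $F_j$ does not depend on $x_i$ in the range $x_i \ge P$.
\end{enumerate}

\subsection{Networks}

A \emph{network} is a finite directed multigraph, with loops allowed, that has a processor at each node. The inputs and outputs of the processor correspond to the incoming and outgoing edges of the node. The network also has \emph{input edges}, which have no tail, and \emph{output edges} and \emph{trash edges}, which have no head.

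Fix an input $\vec{x}$. A \emph{supersolution} is an assignment $u$ of natural numbers to the edges that agrees with $\vec{x}$ on the input edges and satisfies $u_{\mathrm{out}} \ge F(u_{\mathrm{in}})$ at each node, where $F$ is the processor at that node. It is a \emph{solution} if equality holds at each node. By the least action principle~\cite[Lemma~4.3]{bond-levine}, the network halts on $\vec{x}$ if and only if a supersolution exists. In that case, the numbers of letters sent along the edges form a solution $u(\vec{x})$, and this is the least supersolution. (Indeed, by induction on time, the letter counts never exceed any supersolution.) It follows that replacing a node by a network that computes the same function does not change the values on the other edges.

Suppose that the network halts on all inputs. We call the function $\vec{x} \mapsto u_e(\vec{x})$ the \emph{signal} on the edge $e$, and the network \emph{computes} the tuple of signals on its output edges. This tuple is a processor~\cite[Proposition~2.6]{hlw}. In particular, processors are closed under composition. Every signal is also a processor, as we see by copying it to a new output edge. By (P1), linear parts satisfy $\bar{u}_{\mathrm{out}} = \bar{F}(\bar{u}_{\mathrm{in}})$ at each node.

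A set $\G$ of conservative gates \emph{emulates} $F$ if some network of gates from $\G$, with no trash edges, halts on all inputs and computes $F$. Thus, $\G$ is universal if it emulates every conservative processor. Without conservation, we have the following theorem.

\begin{theorem}[{\cite[Theorem~1.1]{hlw}}] \label{thm-hlw}
    Every processor is computed by an acyclic network, possibly with trash edges, made of adders, \emph{splitters} $x \mapsto (x,x)$, \emph{topplers} $x \mapsto \floor{(x+q)/d}$ with $0 \le q < d$, \emph{delayers} $x \mapsto (x-1)^+$, and \emph{presinks} $x \mapsto \min(x,1)$.
\end{theorem}

\section{Derived gates} \label{sec-derived}

Call a processor \emph{elementary} if it is emulated by the adder, the tap, and the halver. We first build a few elementary gates. We then use them to remove the splitters and trash edges from any network in which these are suitably balanced.

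\subsection{Basic gates} \label{sec-basic}

For $0 \le q < d$, the \emph{$(d,q)$-divider} has one input $x$ and $d$ outputs, each equal to $\floor{(x+q)/d}$. It is the conservative counterpart of a toppler.

\begin{proposition} \label{prop-divider}
    The delayer and all dividers are elementary.
\end{proposition}
\begin{proof}
    Add one output $v$ of a halver to its input. The condition $v \ge \floor{(x+v)/2}$ is equivalent to $v \ge x-1$. Thus, the least solution has $v = (x-1)^+$, and the other output computes the delayer.

    A tap, an adder, and a halver give two copies of $\floor{(x+\min(x,1))/2} = \ceil{x/2}$. Choose $n \in \Zp$ so that $d+n$ is a power of two. A binary tree of these networks gives $d+n$ copies of $\ceil{x/(d+n)}$. Add $n$ of them to the input. In a solution, all of the copies have a common value $v$, and by \eqref{eq-feedback} the least solution has $v = \ceil{x/d}$. Finally, put $d-1-q$ delayers in front of the whole network. Its $d$ outputs are then
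    \[
        \ceil*{\frac{(x-(d-1-q))^+}{d}} = \floor*{\frac{x+q}{d}}. \qedhere
    \]
\end{proof}

A conservative gate cannot copy its input unaided. The next gate makes an exact copy if it is supplied with approximately the right number of spare letters.

\begin{proposition} \label{prop-copier}
    For every $K \in \Zp$, there is an elementary processor $C_K : \N^2 \to \N^2$ such that $C_K(x,z) = (x,x)$ whenever $|x-z| \le K$.
\end{proposition}
\begin{proof}
    Let $n = 2K$. Connect an $(n,n-1)$-divider and an $(n+1,K)$-divider so that their output values $u$ and $v$ satisfy
    \[
        u = \ceil*{\frac{x + (n-1)v}{n}}, \qquad v = \floor*{\frac{nu + z + K}{n+1}}.
    \]
    This uses all $n$ copies of $u$ and all but two copies of $v$, and these two are the outputs. Setting $u = v = \max(x,z)$ gives a supersolution, so the network always halts.

    Suppose that $|x-z| \le K$. Then $0 \le z-x+K \le n$, so $u = v = x$ is a solution. The least solution therefore has $u,v \le x$. Since $u \le x \le z+K$, the second equation gives $v \ge u$. The first then gives $u \ge \ceil{(x+(n-1)u)/n}$, so $u \ge x$ by \eqref{eq-feedback}. Hence, $u = v = x$.
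\end{proof}

\subsection{Recycling} \label{sec-recycle}

In this subsection, $\G$ is a set of conservative gates that emulates the adder, the tap, and the halver. Proposition~\ref{prop-copier} suggests that a discarded signal can pay for a copy of any other signal with the same linear part. The following definitions do the bookkeeping.

\begin{definition}
    A \emph{plan} is a network, possibly with trash edges, that halts on all inputs and in which each node is declared either \emph{paid} or \emph{free}, subject to two rules:
    \begin{enumerate}[label=(\roman*), itemsep=0pt]
        \item A paid node carries a conservative processor that $\G$ emulates.
        \item A free node may carry any processor, but the linear parts of its incoming signals must all be multiples of a single form.
    \end{enumerate}
\end{definition}

The multiple may be zero. Note that any node with one input can be declared free.

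Consider the rational vector space generated by symbols $[\alpha]$, one for each form $\alpha$ in the input variables, subject only to the relations $[c\alpha] = c[\alpha]$ for rational $c \ge 0$. Thus, $[0] = 0$, and the space has one basis vector for each ray of nonzero forms.

\begin{definition}
    The \emph{cost} of a node is
    \[
        \sum_{e \ \text{outgoing}} [\bar{u}_e] - \sum_{e \ \text{incoming}} [\bar{u}_e].
    \]
    The \emph{cost} of a plan is the sum of the costs of its paid nodes.
\end{definition}

For example, an adder whose incoming signals have linear parts $\alpha$ and $\beta$ has cost
\[
    \delta(\alpha,\beta) \coloneqq [\alpha+\beta] - [\alpha] - [\beta].
\]
Plans can be composed. If we feed signals $f_1,\dots,f_k$ to the inputs of a plan, then each linear part $\alpha$ in the plan becomes $\alpha(\bar{f}_1,\dots,\bar{f}_k)$. Rule (ii) continues to hold, and the cost changes by the same substitution inside the brackets.

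\begin{proposition} \label{prop-recycle}
    If a plan computes $F$ at cost $\sum_j [\bar{F}_j] - \sum_i [x_i]$, then $\G$ emulates $F$.
\end{proposition}
\begin{proof}
We modify the plan in four steps.

\medskip
\noindent\emph{Step 1.}
Replace each free node by a network from Theorem~\ref{thm-hlw}. Inside these networks, replace each toppler by a divider with all but one output trashed, and each presink by a tap with its first output trashed. Declare the new adders, dividers, delayers, and taps to be paid, which Proposition~\ref{prop-divider} permits. Each of them is conservative, and by rule (ii) all of its signals have linear parts that are multiples of a single form. Its cost is therefore zero. Thus, we may assume that every free node is a splitter.

\medskip
\noindent\emph{Step 2.}
Let $\alpha_1,\alpha_2,\dots$ be the linear parts entering the splitters, and let $\beta_1,\beta_2,\dots$ be the linear parts on the trash edges. The $r$th splitter has cost $[\alpha_r]$. When we sum the costs of all nodes, the internal edges cancel, so
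\[
    (\text{cost of the plan}) + \sum_r [\alpha_r] = \sum_j [\bar{F}_j] + \sum_s [\beta_s] - \sum_i [x_i].
\]
By our hypothesis, $\sum_r [\alpha_r] = \sum_s [\beta_s]$. In other words, the forms $\alpha_r$ on any given ray have the same sum as the forms $\beta_s$ on that ray.

\medskip
\noindent\emph{Step 3.}
We use up the trash to make, for each $r$, a signal $z_r$ with linear part $\alpha_r$. Fix a ray containing one of the forms from Step 2. Choose $\alpha$ on this ray so that those forms on it can be written as $\alpha_r = a_r\alpha$ and $\beta_s = b_s\alpha$ with $a_r,b_s \in \Zp$. Let $d = \sum a_r = \sum b_s$. Add the corresponding trash signals and send the sum to a $(d,0)$-divider. Each of its outputs has linear part $\alpha$, and we obtain the signals $z_r$ by adding these outputs in groups of sizes $a_r$.

This leaves the zero forms. If $\alpha_r = 0$, insert a tap on the edge entering the splitter, and let $z_r$ be its second output. If $\beta_s = 0$, then the trash signal is bounded. Pass it through enough delayers to make it identically zero, and add the result to an output edge.

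Now replace the $r$th splitter by the processor $C(x,z) = (x,x)$, with $z_r$ as its second input. Since $C$ ignores this input, the old signals are unchanged. We have a network that computes $F$, has no trash edges, and consists of processors that $\G$ emulates together with copies of $C$. The two signals entering each copy of $C$ have the same linear part.

\medskip
\noindent\emph{Step 4.}
Let $u(\vec{x})$ be the least solution of this network. By (P1), there is a $K \in \Zp$ with the following property. If an assignment $w$ satisfies $u(\vec{x}) \le w \le u(\vec{x}+\vec{e}_i)$ for some $\vec{x}$ and $i$, then its values on the two edges entering any copy of $C$ differ by at most $K$. Replace every copy of $C$ by the processor $C_K$ from Proposition~\ref{prop-copier}. Then any such $w$ is a solution of the new network if and only if it is a solution of the old one.

In particular, $u(\vec{x})$ is a solution of the new network, which therefore halts with a least solution $u'(\vec{x}) \le u(\vec{x})$. We show by induction that $u' = u$. Both vanish at $\vec{0}$. If $u'(\vec{x}) = u(\vec{x})$, then
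\[
    u(\vec{x}) = u'(\vec{x}) \le u'(\vec{x}+\vec{e}_i) \le u(\vec{x}+\vec{e}_i).
\]
Hence, $u'(\vec{x}+\vec{e}_i)$ is a solution of the old network, so it is at least $u(\vec{x}+\vec{e}_i)$. Thus, the new network computes $F$, and $\G$ emulates each of its nodes.
\end{proof}

\section{Leverage and universality} \label{sec-leverage}

Recycling makes computation free as long as the signals involved have proportional linear parts. What remains is the price of combining signals that do not. We first define leverage and show that it bounds this price from below. We then show that large leverage makes the price small.

\subsection{Leverage} \label{sec-lev-def}

\begin{definition} \label{def-leverage}
    Let $H$ be a conservative processor. A \emph{probe} of $H$ consists of a partition of its inputs into two nonempty tuples $\vec{x}$ and $\vec{y}$, together with a one-input processor $p$ that has one output for each entry of $\vec{x}$. An output of $H$ is \emph{mixed} if some entry of $\vec{y}$ occurs in its linear part, and it is \emph{pure} otherwise. Let $h(t,\vec{y})$ be the sum of the mixed outputs of $H(p(t),\vec{y})$.
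    \begin{enumerate}[label=(\roman*), itemsep=0pt]
        \item The \emph{leak} $\phi$ of the probe is the coefficient of $t$ in $\bar{h}$.
        \item The probe \emph{detects} $t \in \N$ if there are vectors $\vec{y}$, with arbitrarily large least entry, such that
        \begin{equation} \label{eq-detect}
            h(t+1,\vec{y}) > h(t,\vec{y}).
        \end{equation}
        \item The \emph{sensitivity} $\sigma$ of the probe is the density of the set of detected numbers.
    \end{enumerate}
    The \emph{leverage} of $H$ is the least $\lambda \ge 0$ such that $\sigma \le \lambda\phi$ for every probe of $H$.
\end{definition}

To see that the density exists, let $P$ be a period of the processor $h$. The difference $h(t+1,\vec{y}) - h(t,\vec{y})$ is $P$-periodic in each variable once that variable is at least $P$. Hence, the detected numbers $t \ge P$ form a $P$-periodic set. Moreover, if $t$ is detected, then \eqref{eq-detect} holds for some $\vec{y}$ with entries in $\{P,\dots,2P-1\}$. If $t$ is not detected, then \eqref{eq-detect} fails for all $\vec{y} \ge P\vec{1}$.

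\begin{lemma} \label{lem-finite}
    The leverage of $H$ exists and is at most $1/c$, where $c$ is the least positive coefficient in $\bar{H}$.
\end{lemma}
\begin{proof}
    Fix a probe, and let $\pi_i$ be the slope of $\bar{p}_i$. Let $I$ be the set of $i$ such that $x_i$ occurs in the linear part of a mixed output. Then $\phi \ge c\sum_{i \in I} \pi_i$.

    Each $p_i$ either is eventually constant or tends to infinity. By (P2), for large $t$, changing $p_i(t)$ to $p_i(t+1)$ does not affect the mixed outputs unless $i \in I$. Thus, every large detected $t$ satisfies $p_i(t+1) > p_i(t)$ for some $i \in I$. For a given $i$, such $t$ have upper density at most $\pi_i$. Hence, $\sigma \le \sum_{i \in I} \pi_i \le \phi/c$.
\end{proof}

The next proposition is the reason that no finite set of gates is universal.

\begin{proposition} \label{prop-lower}
    If a set of conservative gates emulates the $d$-mixer, then one of its members has leverage at least $d$.
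\end{proposition}
\begin{proof}
    Fix an emulating network with inputs $x$ and $y$, and let $P$ be a common period of its signals. Call an edge \emph{mixed} if $y$ occurs in the linear part of its signal, and \emph{pure} otherwise. Signals on mixed edges tend to infinity with $y$. For a pure edge $e$, let $p_e(t) = u_e(t, P\min(t,1))$. This is a processor, and by (P2),
    \[
        u_e(t,y) = p_e(t) \qquad \text{for all} \ t \ge 1 \ \text{and} \ y \ge P.
    \]

    Call a node a \emph{junction} if it has both pure and mixed incoming edges. At a junction $v$, this partition and the processors $p_e$ define a probe, with leak $\phi_v$ and sensitivity $\sigma_v$. Since all coefficients are nonnegative, the mixed outputs of the probe are exactly the mixed edges leaving $v$.

    Let the \emph{rate} of a pure edge be the coefficient of $x$ in its linear part. By conservation, the total rate of the pure edges entering a junction $v$ exceeds that of the pure edges leaving it by exactly $\phi_v$. At any other node, the two totals are equal. The only pure input edge has rate $1$, and the only pure output edge has rate $(d-1)/d$. Summing over the nodes gives
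    \begin{equation} \label{eq-leak}
        \sum_v \phi_v = \frac{1}{d}.
    \end{equation}

    We claim that every $t \ge 1$ is detected at some junction. Suppose that $t$ is not. Choose $y \ge P$ with $d \mid t+1+y$, so large that \eqref{eq-detect} fails at every junction when its mixed incoming edges have the values $u_e(t,y)$. Define
    \[
        w_e = \begin{cases}
            u_e(t+1,y) & \text{if $e$ is pure}, \\
            u_e(t,y) & \text{if $e$ is mixed}.
        \end{cases}
    \]
    We check that $w$ is a supersolution for the input $(t+1,y)$. It has the correct values on the input edges. The inequality for a pure outgoing edge holds because $w \le u(t+1,y)$. Now consider a mixed outgoing edge. If its tail is not a junction, then all edges entering the tail are mixed and have the same values in $w$ as in $u(t,y)$. If its tail is a junction, then passing from $u(t,y)$ to $w$ on the incoming edges leaves the sum of the mixed outputs unchanged. None of these outputs can decrease, so each is unchanged. In both cases, the inequality holds.

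    It follows that $u(t+1,y) \le w$. On the first output edge, which is mixed, this says that
    \[
        \floor*{\frac{t+1+y}{d}} \le \floor*{\frac{t+y}{d}},
    \]
    contradicting $d \mid t+1+y$. This proves the claim.

    Let $\lambda$ be the largest leverage of a gate in the network. By the claim and \eqref{eq-leak},
    \[
        1 \le \sum_v \sigma_v \le \lambda \sum_v \phi_v = \frac{\lambda}{d}. \qedhere
    \]
\end{proof}

The $d$-mixer emulates itself, so Lemma~\ref{lem-finite} and Proposition~\ref{prop-lower} show that its leverage is exactly $d$.

\subsection{Computing at small cost} \label{sec-cheap}

In this subsection, $\G$ is a set of conservative gates that emulates the adder, the tap, and the halver, and whose leverages are unbounded. We need two lemmas. The first carries out the loop \eqref{eq-example} with an arbitrary probe in place of the division.

\begin{lemma} \label{lem-read}
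    Suppose that $H \in \G$ has a probe with leak $\phi$ and sensitivity $\sigma > 0$. Then, for some even $m \in \Zp$, there is a plan that computes $(x,w) \mapsto x + mw$ at cost $(\phi/\sigma)\,\delta(x,mw)$.
\end{lemma}
\begin{proof}
    Let $p$ and $h$ be as in Definition~\ref{def-leverage}, and let $P$ be a period of $h$. Then $m = \sigma P$ and $n = \phi P$ are integers, and by doubling $P$ we may assume that $m$ is even. List the detected numbers $t \ge P$ as $\tau(0) < \tau(1) < \cdots$, so that $\tau(s+m) = \tau(s) + P$. For $0 \le r < m$, choose a vector $\vec{y}_r$ with entries in $\{P,\dots,2P-1\}$ that satisfies \eqref{eq-detect} for $t = \tau(r)$. For $s \in \N$, let
    \[
        \gamma(s) = \vec{y}_{s \bmod m} + sP\vec{1}, \qquad \eta(s) = h(\tau(s),\gamma(s)).
    \]
    The function $\gamma$ is increasing, and periodicity gives $h(\tau(s)+1,\gamma(s)) > \eta(s)$. Therefore, for all $a,s \in \N$,
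    \begin{equation} \label{eq-compare}
        \eta(s) \ge h(\tau(a),\gamma(s)) \iff s \ge a.
    \end{equation}
    This is our substitute for \eqref{eq-feedback}. It implies that $\eta$ is strictly increasing. Also, $\eta(s+m) - \eta(s)$ is a constant $c$. Let
    \[
        \psi(z) = \min\{s \in \N \mid \eta(s) \ge z\}.
    \]
    Then $\psi$ is increasing, $\psi(0) = 0$, and $\psi(z+c) = \psi(z) + m$ for $z > \eta(0)$, so $\psi$ is a processor.

    The plan has one feedback edge, whose value we call $s$. Free nodes compute $p(\tau(x))$, $\gamma(s)$, and $nw$. A paid node $H$ receives $p(\tau(x))$ and $\gamma(s)$, and its pure outputs are trashed. Paid adders sum its mixed outputs and $nw$, which gives
    \[
        z = h(\tau(x),\gamma(s)) + nw = h(\tau(x+mw),\gamma(s)).
    \]
    A free node then computes two copies of $\psi(z)$. One goes to the feedback edge, and the other is the output.

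    This description needs one adjustment. The functions $p \circ \tau$ and $\gamma$ have every property of a processor except that they need not vanish at $0$. So we first compute the signal
    \[
        \iota = \min(\min(x,1) + \min(w,1), 1)
    \]
    using free nodes. Then, for $g = p \circ \tau$ and $g = \gamma$, we use the processor $(a,\iota) \mapsto g(a) - g(0) + \iota g(0)$ in place of $g$. These nodes can be declared free because $\iota$ has linear part zero. If $x = w = 0$, then all signals vanish, and the output is correct. Otherwise, $\iota = 1$, and the plan behaves as described.

    In the latter case, there is a supersolution with the value $s$ on the feedback edge if and only if $s \ge \psi(z)$, that is, $\eta(s) \ge z$. By \eqref{eq-compare}, this is equivalent to $s \ge x+mw$. Thus, the plan halts with $s = x+mw$ and $z = \eta(s)$, and it computes $x+mw$.

    In the cost, the edges between paid nodes cancel. Among the remaining edges at paid nodes, those carrying $p(\tau(x))$ and the pure outputs of $H$ have linear parts that are multiples of $x$. Those carrying $\gamma(s)$ and $z$ have linear parts that are multiples of $x+mw$. The only other one carries $nw$. Hence, the cost is
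    \[
        c_1[x] + c_2[x+mw] - n[w]
    \]
    for some rational $c_1$ and $c_2$. Paid nodes are conservative, so $c_1x + c_2(x+mw) - nw = 0$. This forces $c_2 = -c_1 = n/m = \phi/\sigma$, as required.
\end{proof}

The second lemma removes the factor $m$.

\begin{lemma} \label{lem-add}
    For every rational $\varepsilon > 0$, there is a plan that computes $x+y$ at cost $\varepsilon\,\delta(x,y)$.
\end{lemma}
\begin{proof}
    Since the leverages are unbounded, some gate in $\G$ has a probe with $\sigma > 4\phi/\varepsilon$. Let $\kappa = \phi/\sigma$, and let $m$ be given by Lemma~\ref{lem-read}. Using free splitters and topplers and four copies of the plan from that lemma, we compute
    \[
        X_a = x + m\floor*{\frac{y+a}{m}}, \qquad Y_a = y + m\floor*{\frac{x+a}{m}} \qquad (a \in \{0,m/2\})
    \]
    at total cost $4\kappa\,\delta(x,y)$. All four signals have linear part $x+y$, so we can apply any processor to them for free. We show that some processor recovers $x+y$.

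    Define $\theta(2mq+r) = mq + \min(r,m)$ for $q \in \N$ and $0 \le r < 2m$. For $a,b \in \{0,m/2\}$, let
    \[
        T_{a,b} = \theta(X_b + Y_a + a + b) - a - b.
    \]
    Since $\theta$ is a processor and $\theta(a+b) = a+b$, this is a processor applied to $X_b$ and $Y_a$. Write $x+a = mq_1 + r_1$ and $y+b = mq_2 + r_2$ with $0 \le r_1,r_2 < m$. The argument of $\theta$ is $2m(q_1+q_2) + r_1 + r_2$, so
    \[
        T_{a,b} = x + y - (r_1+r_2-m)^+.
    \]
    Thus, $x+y-m \le T_{a,b} \le x+y$. For some choice of $a$ and $b$, we have $r_1,r_2 < m/2$, and then $T_{a,b} = x+y$.

    It follows that each of the four numbers $\floor{(T_{a,b}+i)/m}$ is either $\floor{(x+y+i)/m}$ or one less, and that at least one takes the larger value. The ceiling of their average is therefore the larger value. By \eqref{eq-hermite},
    \[
        \sum_{i=0}^{m-1} \ceil*{\frac{1}{4} \sum_{a,b} \floor*{\frac{T_{a,b}+i}{m}}} = \sum_{i=0}^{m-1} \floor*{\frac{x+y+i}{m}} = x+y,
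    \]
    and the left-hand side is a composition of processors.

    To make the cost exact, let $\rho = \varepsilon - 4\kappa > 0$. Compute $\floor{\rho x}$ and $\floor{\rho y}$ with free nodes, send them to a paid adder, and trash the result. This contributes the remaining $\rho\,\delta(x,y)$.
\end{proof}

For a form $\alpha = \sum_i a_ix_i$, let
\[
    \mu(\alpha) = [\alpha] - \sum_i a_i[x_i].
\]
Then $\mu(c\alpha) = c\mu(\alpha)$ for rational $c \ge 0$, and $\mu(\alpha+\beta) = \mu(\alpha) + \mu(\beta) + \delta(\alpha,\beta)$.

\begin{proposition} \label{prop-cheap}
    For every processor $f : \N^k \to \N$ and every rational $\varepsilon > 0$, there is a plan that computes $f$ at cost $\varepsilon\mu(\bar{f})$.
\end{proposition}
\begin{proof}
    By Theorem~\ref{thm-hlw}, $f$ is given by a term built from the variables using addition and processors $\N \to \N$. We induct on this term, proving the statement for all $\varepsilon$ at once. Inputs can be copied or trashed at no cost.

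    If $f$ is a variable, then $\mu(\bar{f}) = 0$, and no paid nodes are needed. The same holds if $\bar{f} = 0$. Indeed, if $P$ is a period of $f$, then (P2) gives
    \[
        f(\vec{x}) = f(\min(x_1,P),\dots,\min(x_k,P)),
    \]
    and all arguments on the right have linear part zero.

    Suppose that $\bar{f} \ne 0$ and $f = \psi(g)$ for a processor $\psi : \N \to \N$. Then $\bar{f} = c\bar{g}$ for some rational $c > 0$. Compute $g$ at cost $c\varepsilon\mu(\bar{g}) = \varepsilon\mu(\bar{f})$, and apply $\psi$ at a free node.

    Finally, suppose that $f = g_1 + g_2$. Compute $g_1$ and $g_2$ by the induction hypothesis, and add them using Lemma~\ref{lem-add}. The cost is
    \[
        \varepsilon\mu(\bar{g}_1) + \varepsilon\mu(\bar{g}_2) + \varepsilon\,\delta(\bar{g}_1,\bar{g}_2) = \varepsilon\mu(\bar{f}). \qedhere
    \]
\end{proof}

\subsection{Universality} \label{sec-universal}

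Both theorems from the introduction now follow.

\begin{proof}[Proof of Theorem~\ref{thm-criterion}]
    A universal set emulates the adder, the tap, the halver, and every mixer. By Proposition~\ref{prop-lower}, its leverages are unbounded.

    Conversely, suppose that $\G$ satisfies the stated conditions, and let $F$ be a conservative processor. Apply Proposition~\ref{prop-cheap} with $\varepsilon = 1$ to each $F_j$, and run the resulting plans side by side on copies of the inputs. This computes $F$ at cost
    \[
        \sum_j \mu(\bar{F}_j) = \sum_j [\bar{F}_j] - \sum_i [x_i],
    \]
    where the equality holds because $F$ is conservative. By Proposition~\ref{prop-recycle}, $\G$ emulates $F$.

    For the last assertion, let $\G$ be universal. Every gate has finite leverage by Lemma~\ref{lem-finite}, so $\G$ is infinite. Some finite subset $\G_0$ emulates the adder, the tap, and the halver. If we remove any one gate outside $\G_0$, then the leverages remain unbounded, so the set remains universal.
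\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-gates}]
    Connect the third output of the $2$-mixer to its second input. The least solution has the value $0$ on this edge, so the other two outputs compute the halver. Since the $d$-mixer has leverage $d$, Theorem~\ref{thm-criterion} shows that G1--G3 are universal. It also shows that finitely many mixers do not suffice.

    Taps and mixers have more outputs than inputs, and so does every network of them with no trash edges. Hence, they do not emulate the adder.

    It remains to show that adders and mixers do not emulate the tap. Consider a network of adders and mixers that halts on all inputs, and let $B$ be the set of edges whose signals have linear part zero. Each output of an adder or a mixer is the floor of a form in its inputs. If such an output belongs to $B$, then so does every input that occurs in its form. Thus, if we take the least solution and change the values on $B$ to $0$, we still have a supersolution. This means that every bounded signal is identically zero, so no signal equals $\min(x,1)$.
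\end{proof}

\appendix

\section{Networks without feedback} \label{sec-acyclic}

The networks in Theorem~\ref{thm-hlw} are acyclic, whereas ours use feedback throughout. Could a different list of two-input conservative gates do the job without it? We show that it could not, and that no other bound on the number of inputs would help.

For $m \ge 2$, let $F_m$ be the conservative processor with inputs $x,y_1,\dots,y_m$ and the $2m$ outputs
\[
    \floor*{\frac{x+y_j}{m}}, \qquad \floor*{\frac{(m-1)y_j}{m}} \qquad (1 \le j \le m).
\]

\begin{theorem} \label{thm-acyclic}
    Every acyclic network of conservative gates that has no trash edges and computes $F_m$ contains a gate with at least $m+1$ inputs.
\end{theorem}
\begin{proof}
    Let the \emph{support} of an edge be the set of variables that occur in the linear part of its signal. By conservation, the support of an edge entering a node is contained in the support of some edge leaving it. Following such edges to an output, we see that every support is contained in $\{x,y_j\}$ for some $j$.

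    Order the nodes topologically, and let $v$ be the first node with an outgoing edge whose support has two elements. Cut the network just after $v$. That is, let $E$ be the set of edges that are input edges or leave a node up to and including $v$, and that do not enter such a node. The rest of the network computes the outputs from the values on $E$ by some processor $R$. Let $P$ be a common period of $R$ and all of the signals. By (P2), when all inputs are at least $P$, each signal depends only on the variables in its support.

    By conservation, the coefficients of $x$ on the edges in $E$ sum to $1$. By the choice of $v$, those on the edges with support $\{x\}$ sum to less than $1$. Hence, there are arbitrarily large $t$ such that no edge in $E$ with support $\{x\}$ changes its value when $x$ goes from $t$ to $t+1$.

    We claim that for each $j$, some edge in $E$ has support $\{x,y_j\}$. Suppose that this fails for some $j$. Choose $t$ as above and $y_1,\dots,y_m$ with $m \mid t+1+y_j$, all so large that every signal with nonempty support is at least $P$. When $x$ goes from $t$ to $t+1$, the only edges in $E$ that can change have support $\{x,y_i\}$ with $i \ne j$. These edges do not occur in the linear part of the coordinate of $R$ that produces $\floor{(x+y_j)/m}$, because $y_i$ does not occur in $(x+y_j)/m$. By (P2), this output does not change, contradicting $m \mid t+1+y_j$.

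    By the choice of $v$, the edges given by the claim all leave $v$, and every edge entering $v$ has at most one variable in its support. Thus, $v$ has incoming edges with each of the supports $\{x\},\{y_1\},\dots,\{y_m\}$.
\end{proof}

\end{document}
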